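# Duality of elliptic planes from the Lie bracket

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sikorav and McKay proved that the lines of a tame elliptic projective plane form another such plane, in a way compatible with duality of curves. We give a short, complete proof. Ellipticity and holomorphicity are both read off from the Lie bracket of one distribution, which the plane shares with its dual. We also prove the required facts about lines, without a normal form for singularities or an adjunction formula for singular curves.

## 1. Introduction

### Statement

Everything is smooth unless stated otherwise. For an oriented 4-dimensional vector space $T$, let $G(T)$ be the Grassmannian of oriented 2-planes, so that $T_PG(T)=\operatorname{Hom}(P,T/P)$. An immersed surface in $G(T)$ is *elliptic* if all its nonzero tangent vectors are orientation-preserving isomorphisms.

Let $V$ be a closed connected oriented 4-manifold. An *elliptic structure* on $V$ is a compact submanifold $E\subset G(TV)$ whose projection $p:E\to V$ is a submersion with connected elliptic surfaces $E_v$ as fibres. A symplectic form $\omega$ *tames* $E$ if it is positive on every $P\in E$. We call $(V,E)$ a *tame elliptic projective plane* if $V$ has the rational homology of $\mathbb{CP}^2$ and $E$ is tamed by a form $\omega$ with $c_1\cdot[\omega]>0$. The *degree* of a closed oriented surface in $V$ is then the value of $c_1/3$ on it.

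The sign condition is implicit in [S]. It holds as soon as there is one curve of degree one, and fake projective planes show that it cannot be dropped.

The manifold $E$ carries the rank 4 distribution $\Theta_P=dp^{-1}(P)$, which has a natural complex structure $J$, constructed in §2. As in [S, §2.D], an *$E$-curve* is a nonconstant map $f=p\circ\gamma$, where $\gamma:S\to E$ is tangent to $\Theta$ and $J$-holomorphic. Here $S$ is any connected Riemann surface, and $f$ may be singular. We call $\gamma$ the *lift* of $f$; it is the Gauss map of $f$. Reducible curves are treated one component at a time.

A *line* is a closed $E$-curve of degree one, up to reparametrization. Let $V^*$ be the set of lines.

**Proposition.** *In a tame elliptic projective plane, every line is an embedded sphere, and two distinct points lie on a unique line. Every $P\in E$ is tangent to a unique line $q(P)$. The set $V^*$ is a closed 4-manifold, and $q:E\to V^*$ is a fibre bundle whose fibres are the lifts $\hat L$ of the lines $L$.*

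The *dual* of an $E$-curve $f=p\circ\gamma$ not contained in a line is $f^\vee=q\circ\gamma$.

**Theorem.** *Let $(V,E)$ be a tame elliptic projective plane.*

1. *There is a unique elliptic structure $E^*$ on $V^*$ for which all duals of $E$-curves are $E^*$-curves.*
2. *$(V^*,E^*)$ is a tame elliptic projective plane.*
3. *$(V^{**},E^{**})$ is canonically identified with $(V,E)$, and $f^{\vee\vee}=f$.*

### Previous proofs

Elliptic structures and the Proposition go back to Gromov [G, §2.4]. The Theorem is due independently to Sikorav [S] and to McKay, in his 1999 thesis and in [M1].

Sikorav constructs $J$ by a coordinate computation, and proves that $E^*$ is elliptic by a second computation in three adapted charts. To control lines, he extends the Micallef–White normal form [MW] to $E$-curves and deduces intersection and adjunction formulas. McKay uses Cartan's method of equivalence. In [M3] he also shows, using a tableau invariant, that regularity of smooth projective planes is preserved by duality. Duval's later account [D] follows [S]. I know of no simpler proof in the literature.

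### What is new

The statements are known. The proof is simpler in two ways.

* **The duality uses only $\Theta$.** One identity shows that ellipticity is a property of $\Theta$ which does not involve $p$, and $J$ is determined by $\Theta$ and an orientation. So $p$ can be replaced by $q$. Ellipticity of $E^*$ and duality of curves, singular or not, then need no charts or moving frames.
* **The lines need no theory of self-intersections.** A singular line is excluded by passing a second line through the singular point. This uses only a winding number estimate, which replaces the normal form, the local self-intersection numbers and the singular adjunction formula.

Borrowed ideas are credited where they occur. No result about elliptic structures is assumed.

### Tools

We use Riemann–Roch, elliptic regularity, the implicit function theorem, and the following three standard results.

**(A)** A closed connected symplectic 4-manifold with $b_2=1$ and $c_1\cdot[\omega]>0$ is symplectomorphic to $\mathbb{CP}^2$ with a multiple of the Fubini–Study form [L, OO, T].

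**(B)** *Gromov compactness* [MS, Ch. 5]. Let $J_n\to J$ be almost complex structures on a closed manifold, all tamed by one symplectic form. A sequence of $J_n$-spheres of bounded area has a subsequence converging to a connected finite union of $J$-spheres. The images converge in the Hausdorff sense, and the total homology class is preserved. Off a finite set, each limit sphere is a $C^\infty_{\rm loc}$ limit of reparametrizations.

**(C)** *The similarity principle.* Let $u$ be a complex $C^1$ function near $0\in\mathbb C$, with $u(0)=0$ and
$$|u_{\bar t}|\le o(1)\,|u_t|+O(|u|)\qquad(t\to0).$$
Then either $u\equiv0$ near $0$, or $|u(t)|=|t|^{m+o(1)}$, where $m\ge1$ is the winding number of $u$ around $0$.

This is a form of the Bers–Nirenberg representation [BN, Bo]. On a disc where $|u_{\bar t}|\le k|u_t|+c|u|$ with $k<1$, that theorem gives $u=e^\sigma\cdot(\phi\circ\chi)$. Here $\sigma$ is continuous, $\phi$ is holomorphic, and $\chi$ is a $K$-quasiconformal homeomorphism with $K=\frac{1+k}{1-k}$. Both $\chi$ and $\chi^{-1}$ are locally $1/K$-Hölder. Shrinking the disc lets $K\to1$ and gives (C).

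## 2. Local theory

The first lemma is the Gluck–Warner description of elliptic surfaces [GW]; see also [G, M1, S].

**Lemma 1.** *Let $X$ be a closed connected immersed elliptic surface in $G(T)$.*

(a) *$X$ is an embedded sphere, and any two of its planes are positively transverse.*

(b) *A 2-form $\omega$ that is positive on all planes of $X$ satisfies $\omega^2>0$.*

*Proof.* Choose a metric, and represent a plane by a bivector $u_++u_-$, with $u_\pm$ in the unit spheres $S_\pm\subset\Lambda^2_\pm T$. A tangent vector $A$ at $e_1\wedge e_2$ moves this bivector with velocity $Ae_1\wedge e_2+e_1\wedge Ae_2$, whose square is $-2\det A$. So ellipticity says $|\dot u_+|<|\dot u_-|$.

Thus $X\to S_-$ is a covering, hence a diffeomorphism, and $X$ is the graph of a strict contraction $a:S_-\to S_+$. The wedge product of the bivectors of two distinct planes is $\langle a(u),a(u')\rangle-\langle u,u'\rangle>0$. This proves (a).

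For (b), choose $u\in S_-$ with $\langle\omega_-,u\rangle=-|\omega_-|$. Then $0<\omega(a(u)+u)\le|\omega_+|-|\omega_-|$. ∎

Suppose $\omega$ tames $E$, and choose a compatible metric. Each contraction $a$ then takes values in the open hemisphere centred at $\omega/|\omega|$. Compose it with the radial homothety of ratio $\tau\in[0,1]$ of this hemisphere, which is 1-Lipschitz. We get a path $E_\tau$ of $\omega$-tame elliptic structures, where $E_1=E$ and $E_0$ consists of the complex lines of a compatible almost complex structure. In particular, the Chern class of $E$ used in [S] is that of $\omega$.

### The bracket

Let $\Theta$ be any rank 4 distribution on a 6-manifold $M$. Put $N=TM/\Theta$, and consider the tensor
$$B:\Theta\times\Theta\to N,\qquad B(X,Y)=[X,Y]\bmod\Theta .$$
The distribution is called *fat* if $\ell\circ B$ is nondegenerate for every nonzero linear form $\ell$ on a fibre of $N$.

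**Lemma 2.** *Let $\pi:M\to W$ be any submersion onto a 4-manifold with $F=\ker d\pi\subset\Theta$. Define $g(m)=d\pi(\Theta_m)$, and use $d\pi$ to identify $\Theta/F$ with $g$ and $N$ with $TW/g$. Then*
$$dg(X)=B(X,\cdot)\in\operatorname{Hom}(\Theta/F,N)\qquad\text{for }X\in F.\tag{1}$$
*Moreover, $\Theta$ is fat if and only if $dg(X)$ is invertible for all nonzero $X\in F$.*

*Proof.* Let $X$ and $Y$ be sections of $F$ and $\Theta$. Along a fibre of $\pi$, the vector $d\pi(Y)$ moves in a fixed vector space and stays in the moving plane $g$. By definition, $dg(X)$ sends it to its derivative along $X$, modulo $g$. Since $X$ is vertical, this derivative is $d\pi[X,Y]$. This proves (1).

The form $\ell\circ B$ vanishes on the integrable plane field $F$. So it is nondegenerate exactly when it pairs $F$ nondegenerately with $\Theta/F$. Thus fatness says that $\ell\circ dg(X)\ne0$ whenever $\ell\ne0$ and $X\ne0$. Equivalently, each such $dg(X)$ is onto. ∎

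For almost complex structures, fatness of $\Theta$ also appears in [FPZ]. The next lemma and its proof are the linear algebra step of [CE, Theorem 1].

**Lemma 3.** *Let $\Theta$ be fat and $N$ oriented. There are unique complex structures on $\Theta$ and $N$, the second one positively oriented, for which $B$ is complex bilinear. Every surface tangent to $\Theta$ has complex tangent planes.*

*Proof.* The quadratic form $\ell\mapsto(\ell\circ B)^2$ has no nontrivial zero, so it is definite. Hence, up to a complex factor, there is exactly one orientation-preserving isomorphism $\ell:N\to\mathbb C$ for which $\beta=\ell\circ B$ satisfies $\beta^2=0$. Definiteness also gives $\beta\wedge\bar\beta\neq0$.

Therefore $\beta=\theta_1\wedge\theta_2$, where $(\theta_1,\theta_2):\Theta\to\mathbb C^2$ is a real isomorphism, unique up to a complex linear change. This gives existence and uniqueness. Finally, $B$ vanishes on the tangent planes of a surface tangent to $\Theta$, and a real 2-plane on which $\theta_1\wedge\theta_2$ vanishes is a complex line. ∎

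Apply these lemmas to an elliptic structure $p:E\to V$. Here $g(P)=P$, so $\Theta$ is fat, and $N_P=T_vV/P$ is oriented. Let $J$ be the resulting complex structure on $\Theta$.

The fibres $E_v$ are complex curves, so $P=\Theta_P/F_P$ is a complex line. By (1),
$$T_PE_v=\operatorname{Hom}_{\mathbb C}(P,T_vV/P).\tag{2}$$
By ellipticity, the complex orientation of $P$ is the given one.

The Gauss map of an immersed surface with tangent planes in $E$ is tangent to $\Theta$. By Lemma 3 it is $J$-holomorphic, so such a surface is an $E$-curve. This is the property that defines the complex structure on $\Theta$ in [S].

### Local form of a curve

Call complex-valued coordinates $(z,w)$ centred at $v$ *adapted* to $P\in E_v$ if $P=\ker dw$, and $dz$ and $dw$ are complex linear on $P$ and $T_vV/P$ respectively. Write nearby planes as $dw=\lambda\,dz+\mu\,d\bar z$. By (2), $E$ is given near $P$ by an equation $\mu=h(z,w,\lambda)$. So $(z,w,\lambda)$ are coordinates on $E$, and graphs tangent to $E$ are described by
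$$w_{\bar z}=h(z,w,w_z),\qquad h(0)=0,\quad D_\lambda h(0)=0.\tag{3}$$

**Lemma 4.** *Let $f=p\circ\gamma$ be an $E$-curve. In coordinates adapted to $\gamma(0)$, there are $m\geq1$ and $c\ne0$ with*
$$f(t)=(ct^m,0)+O(|t|^{m+1}).$$
*After an oriented $C^1$ change of parameter, $f(t)=(t^m,w(t))$ with $w=O(|t|^{m+1})$.*

*Proof.* Write $f=(z,w)$. The differential of $f$ at $t$ is a complex linear map into the plane $\gamma(t)$, which depends smoothly on $t$. Hence
$$|z_{\bar t}|\le C|t||z_t|,\qquad |dw|\le C|t||dz|.$$
By (C), either $f$ is constant near $0$, or $z$ has a first nonzero Taylor term. In the second case, the first inequality forces this term to be of the form $ct^m$, and the second gives $w=O(|t|^{m+1})$. In particular $df\neq0$ on a punctured neighbourhood of $0$. So the set where $f$ is locally constant is open and closed, hence empty. The new parameter is $t\,(z/t^m)^{1/m}$. ∎

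Thus $f$ is immersed off a discrete set, and it determines $\gamma$.

## 3. Proof of the Theorem

We use the Proposition, which is proved independently in §4.

**The dual structure.** The fibres $\hat L$ of $q$ are complex curves tangent to $\Theta$. Following McKay (see [M2]), put
$$g(P)=dq(\Theta_P),\qquad E^*=g(E).$$
Orient $g(P)\cong\Theta_P/\ker dq$ and $TV^*/g(P)\cong N_P$ as complex lines. Since the fibres of $q$ are connected, this orients $V^*$.

We know that $\Theta$ is fat. By Lemma 2 applied to $q$, the complex linear map $dg(X)=B(X,\cdot)$ is invertible for every nonzero $X$ tangent to $\hat L$. Thus $g|_{\hat L}$ is an elliptic immersion, and by Lemma 1(a) it is an embedding. So $E^*$ is an elliptic structure, and $g:E\to E^*$ is a diffeomorphism.

**Dual curves.** The projection $p':E^*\to V^*$ satisfies $p'g=q$. Hence $g$ carries $\Theta_P=dq^{-1}(g(P))$ to the distribution $\Theta'$ of $E^*$. It preserves brackets and the orientation of $N$. By the uniqueness in Lemma 3, it preserves the complex structures.

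Let $f=p\gamma$ be an $E$-curve. If $q\gamma$ is constant, then $f$ lies in a line. The converse holds by Lemma 1(a), since immersed points are dense. So if $f$ is not contained in a line, $f^\vee=p'(g\gamma)$ is an $E^*$-curve with lift $g\gamma$.

**Tameness.** We use Gromov's Crofton form [G, 2.4.A′]. Integration along the fibres of $q$ gives a closed 2-form $\omega'=q_*p^*(\omega^2)$ on $V^*$. Explicitly,
$$\omega'_L(X,Y)=\int_{\hat L}p^*(\omega^2)(\cdot,\cdot,\tilde X,\tilde Y),$$
where $\tilde X,\tilde Y$ are lifts of $X,Y$ along $\hat L$. At $Q\in\hat L$, the integrand has the sign of the pair $(X,Y)$ in
$$T_LV^*/g(Q)\cong N_Q\cong T_{p(Q)}V/Q .$$
If $(X,Y)$ is a positive basis of $g(P)$ with $P\in\hat L$, this sign is positive for all $Q\neq P$, by Lemma 1(a). So $\omega'$ is positive on $E^*$. It is symplectic by Lemma 1(b).

**Topology.** The manifold $E$ is an oriented sphere bundle over both $V$ and $V^*$. By Leray–Hirsch, they have the same Betti numbers.

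Since lines are embedded, $(p,q):E\to V\times V^*$ is an embedding. So the pencil $\Pi_v=q(E_v)$ is an embedded sphere. It is an $E^*$-curve with lift $g(E_v)$.

For $x\ne y$, the pencils $\Pi_x$ and $\Pi_y$ are isotopic and meet only at the line $L$ through $x$ and $y$. Their tangent planes there are $g(T_xL)\ne g(T_yL)$. By Lemma 1(a), $\Pi_x\cdot\Pi_x=1$. Adding the degrees of the tangent and normal bundles gives $c_1\cdot\Pi_x=3$.

Since $b_2=1$ and $\omega'$ is also positive on $\Pi_x$, we get $c_1\cdot[\omega']>0$. This proves part 2, and shows that the pencils are $E^*$-lines. By (A), $V^*$ is oriented diffeomorphic to $\mathbb{CP}^2$.

**Biduality.** The lifts $g(E_v)$ of the pencils partition $E^*$. By the Proposition applied to $(V^*,E^*)$, they are exactly the fibres of $q':E^*\to V^{**}$. So the submersions $p$ and $q'g$ have the same fibres, and $v\mapsto\Pi_v$ is a diffeomorphism $V\to V^{**}$.

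Under this identification $q'g=p$. The oriented planes of $E^{**}$ are therefore
$$dq'(\Theta'_{g(P)})=dp(\Theta_P)=P,$$
so $E^{**}=E$. Finally, $q'g\gamma=f$ is nonconstant. Hence $f^\vee$ is not contained in a line, and $f^{\vee\vee}=f$.

**Uniqueness.** It suffices to show that every $g(P)$ is the oriented tangent plane of some dual curve. Then any other candidate structure contains $E^*$, and equals it because both are closed connected 6-manifolds.

Take coordinates adapted to $P$ in which $L=q(P)$ is $\{w=0\}$, so that $h(z,0,0)=0$. The substitution $w(z)=\epsilon^2U(z/\epsilon)$ turns (3) into
$$U_{\bar\zeta}=\epsilon^{-1}h(\epsilon\zeta,\epsilon^2U,\epsilon U_\zeta),\qquad|\zeta|\le1.$$
The right side extends smoothly by zero to $\epsilon=0$. The operator
$$\bar\partial:\{U\in C^{2,1/2}:U(0)=U_\zeta(0)=0\}\to C^{1,1/2}$$
has a bounded right inverse, namely the Cauchy transform corrected by an affine holomorphic function. For small $\epsilon$, the implicit function theorem gives a solution close to $\zeta^2$. It is smooth by elliptic regularity.

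The lift of the resulting curve passes through $P$. It is not tangent there to $\hat L$, because $w_{zz}(0)\neq0$. Its tangent plane is thus a complex line in $\Theta_P$ complementary to $\ker dq$, and $dq$ maps it onto $g(P)$, preserving orientation. ∎

## 4. Proof of the Proposition

By (A), we may take $V=\mathbb{CP}^2$ with the Fubini–Study form $\omega$. We use Gromov's continuity method. An *embedded line* will mean a line that is an embedded sphere.

### Two lines meet once

**Lemma 5.** *Let $f_i:S_i\to V$, $i=1,2$, be lines with different images. There is exactly one pair $(s,t)$ with $f_1(s)=f_2(t)$. At this pair, both maps are immersed and they are transverse.*

*Proof.* Consider a coincidence $f_1(0)=f_2(0)$. Let $P_1,P_2$ be the tangent planes and $m_1,m_2$ the exponents from Lemma 4. Put $n=m_1m_2$. The index of an isolated coincidence is the local degree of $f_1(s)-f_2(t)$.

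If $P_1\ne P_2$, these planes are positively transverse. The leading terms in Lemma 4 show that the coincidence is isolated and has index $n$.

If $P_1=P_2$, we subtract branches, as in [MW, S]. Write $f_i(t)=(t^{m_i},w_i(t))$ in one adapted chart. Substitute $(s^{m_2},t^{m_1})$ for $(s,t)$, which multiplies local degrees by $n$. The difference becomes
$$\Psi(s,t)=\big(s^n-t^n,\ W_1(s)-W_2(t)\big),\qquad W_i(t)=O(|t|^{n+1}).$$
For each $\zeta$ with $\zeta^n=1$, consider the $C^1$ function $u(t)=W_1(\zeta t)-W_2(t)$.

Away from $0$, both terms of $u$ solve (3) in the local variable $z=t^n$, and their slopes tend to $0$ with $t$. Subtracting the two equations gives $|u_{\bar z}|\le o(1)|u_z|+O(|u|)$. Multiplying by $|nt^{n-1}|$ gives the same inequality in the variable $t$. By (C), there are two cases.

*Case 1: one of these functions $u$ vanishes near $0$.* Then each $f_i$ maps a neighbourhood of $0$ into the image of the other.

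*Case 2: each has an isolated zero at $0$, of winding number at least $n+1$.* Then the coincidence is isolated. On a small 3-sphere, the first component of $\Psi$ vanishes transversally along the $n$ circles $s=\zeta t$. Counting the preimages of a generic point $(0,e^{i\theta})$ under $\Psi/|\Psi|$ shows that $\deg\Psi$ is the sum of the $n$ winding numbers. So the index is at least $n+1\ge2$.

A non-isolated coincidence must therefore be in Case 1. Since $S_2$ is compact, it follows that the interior of $f_1^{-1}(f_2(S_2))$ is closed. The same holds with the indices exchanged. So one non-isolated coincidence would force the two images to be equal.

Hence all coincidences are isolated. Their indices are positive and add up to the homological intersection number $1$. So there is only one, and it has $P_1\neq P_2$ and $m_1=m_2=1$. ∎

### Embedded lines move freely

This is the automatic transversality argument of [G, HLS].

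**Lemma 6.** *Let $L$ be an embedded line.*

(a) *$\hat L$ has arbitrarily small product neighbourhoods $B^4\times L$ in $E$ whose slices $\{b\}\times L$ are lifts of embedded lines.*

(b) *If $x\neq y$ lie on $L$, the embedded lines through $x$ cover a neighbourhood of $y$.*

(c) *For a smooth family $E_\tau$, the pairs $(\tau,P)$ with $P$ tangent to an embedded $E_\tau$-line form an open set.*

*Proof.* The normal bundle of $L$ is a complex line bundle of degree $L\cdot L=1$. Use it to identify a neighbourhood of $L$ with a neighbourhood of the zero section of $\mathcal O(1)$. Holomorphic bundle coordinates $(z,w)$ are then adapted all along $L$, up to centring. The graph of a $C^1$-small section $u$ is a line exactly when
$$\big(u_{\bar z}-h(z,u,u_z)\big)\,d\bar z=0.$$
The left side is a globally defined $(0,1)$-form with values in $\mathcal O(1)$, since holomorphic changes of bundle coordinates do not mix $\lambda$ and $\mu$. Its linearization $D:C^{2,1/2}\to C^{1,1/2}$ at $u=0$ is $\bar\partial$ plus a real linear term of order zero. By Riemann–Roch, $D$ has real index 4.

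By (C), a nonzero $\xi\in\ker D$ has isolated zeros, whose orders add up to $\deg\mathcal O(1)=1$. So it has a single zero, of order one. There $\xi_{\bar z}=0$, hence $\xi_z\neq0$. Thus both maps
$$\xi\mapsto(\xi(x),\xi_z(x)),\qquad \xi\mapsto(\xi(x),\xi(y))$$
inject $\ker D$ into $\mathbb C^2$. As the index is 4, they are isomorphisms and $D$ is onto.

The small solutions therefore form a smooth family $u_b$, $b\in B^4$. By the first isomorphism, the map
$$(b,z)\mapsto(z,u_b(z),\partial_zu_b(z))\in E$$
is a local diffeomorphism along $\{0\}\times L$. It is injective on this compact set, hence on a neighbourhood of it. This gives (a). The second isomorphism gives (b). Including $\tau$ as a parameter in the implicit function theorem gives (c). ∎

Call $E$ *full* if every $P\in E$ is tangent to an embedded line.

**Lemma 7.** *The Proposition holds if $E$ is full.*

*Proof.* Any line $f$ is tangent somewhere to an embedded line $L$. By Lemma 5 its image is $L$. So $f$ is a holomorphic map of degree one onto $L$, that is, a parametrization of $L$.

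By Lemma 5 again, the lifts of the lines partition $E$. Lemma 6(a) makes the quotient $V^*$ a Hausdorff 4-manifold and $q$ a fibre bundle. The quotient is compact and connected because $E$ is.

The union of the lines through $x$ is the compact set $p(q^{-1}(q(E_x)))$. By Lemma 6(b), it is open away from $x$. Since $V\setminus\{x\}$ is connected, it is all of $V$. So any two points lie on a line, which is unique by Lemma 5. ∎

### Every tame structure is full

Take the path $E_\tau$ of §2, using the Fubini–Study metric. The projection to $S_-$ identifies all the $E_\tau$ with one sphere bundle $p:M\to V$. The standard structure $E_0$ is full. Fullness is open in $\tau$, by Lemma 6(c) and the compactness of $M$. It remains to prove that it is closed. As in [S], we apply (B) in $M$.

*A taming form.* Fix a connection on $M\to V$. For $P\in E_\tau$, let $H_P$ be the horizontal lift of the $\omega$-orthogonal complement of $P$. Then $TM=\Theta\oplus H$ and $H\cong N$, so Lemma 3 gives an almost complex structure $J_\tau$ on $M$.

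We have $p^*\omega(X,J_\tau X)\ge0$, with equality only for $X\in F=\ker dp$. A Kähler form $\alpha$ on the flag manifold $M=E_0$ is positive on $F$, whose orientation does not depend on $\tau$. By compactness, $\Omega=\alpha+Kp^*\omega$ tames every $J_\tau$ when $K$ is large.

*Areas.* The classes $p^*[\omega]$ and $c_1(F)$ span $H^2(M;\mathbb R)$. The first has the same value on all lifts of embedded lines. By (2), the second has the value $1-2=-1$ on each of them. So all these lifts, for all $\tau$, have the same $\Omega$-area $A$.

*Limits.* Let $\tau_n\to\tau$, with each $E_{\tau_n}$ full, and let $L_n$ be an $E_{\tau_n}$-line. By (B), a subsequence of the lifts $\hat L_n$ converges to a connected union $Z$ of $J_\tau$-spheres, of total area $A$. These spheres are tangent to $\Theta$, since this condition passes to $C^1_{\rm loc}$ limits.

Each sphere either lies in a fibre of $p$ or projects to an $E_\tau$-curve, which has positive degree by tameness. The degrees add up to 1. So exactly one sphere is of the second kind, and it projects to an $E_\tau$-line. Since $Z$ is connected, the image of this line is $p(Z)$.

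We now conclude in three steps.

1. *Any two points lie on an $E_\tau$-line.* By Lemma 7 we can choose all the $L_n$ through the two points.
2. *Every limit line $f$ is embedded.* Let $x$ be a point of its image. By step 1, some $E_\tau$-line joins $x$ to a point outside that image. By Lemma 5, $x$ has only one preimage under $f$, and $f$ is immersed there.
3. *$E_\tau$ is full.* Given $P\in M$, choose $L_n$ with $P\in\hat L_n$. By step 2 the limit line is embedded, so its lift already has area $A$. Hence $Z$ has no other nonconstant sphere, and this lift contains $P$.

So fullness is closed in $\tau$, and $E=E_1$ is full. By Lemma 7, this proves the Proposition and completes the proof of the Theorem. ∎
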